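# A short proof of the local rigidity theorem for quasi-isometries of a class of solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng proved that a quasi-isometry between non-degenerate, unimodular, split abelian-by-abelian Lie groups is close to a product map at most points of most tiles of a large box. We give a short, self-contained proof from one volume estimate and Rademacher's theorem.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Slopes. 4. Flats and tiles. Appendix.

## 1 Introduction

We call a map $\phi$ between metric spaces a *$(\kappa,C)$ quasi-isometry* if its image is $C$-dense and
$$\kappa^{-1}d(p,q)-C\le d(\phi(p),\phi(q))\le \kappa\, d(p,q)+C\qquad\text{for all }p,q.$$

Eskin, Fisher and Whyte [EFW1, EFW2] determined the quasi-isometries of Sol by coarse differentiation. They first approximate a quasi-isometry by product maps on most tiles of a large box, and then assemble these maps. Peng carried out the first step in [P1], and the second in [P2], for all non-degenerate, unimodular, split abelian-by-abelian groups $G=\mathbf H\rtimes\mathbf A$. Ferragut [F] has adapted the method to horospherical products.

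Our subject is the main theorem of [P1]. The groups, the boxes $\mathbf B(\Omega)$ and standard maps are defined in Section 2.

**Theorem 1.1.** *Let $G,G'$ be non-degenerate, unimodular, split abelian-by-abelian Lie groups, and let $\kappa\ge1$, $C\ge0$ and $0<\epsilon\le\frac12$. There are numbers $\varrho=\varrho(\epsilon,G)<1$ and $L_0=L_0(\epsilon,\kappa,C,G,G')$ such that the following holds for every $(\kappa,C)$ quasi-isometry $\phi:G\to G'$ and every cube $\Omega\subset\mathbf A$ of side at least $L_0$.*

*There is a tiling*
$$\mathbf B(\Omega)=\bigsqcup_{k\in\mathbf I}\mathbf B_k\sqcup\Upsilon,\qquad \operatorname{vol}\Upsilon\le\epsilon\operatorname{vol}\mathbf B(\Omega),$$
*by left translates $\mathbf B_k$ of $\mathbf B(\varrho\Omega)$. In every such tiling, at least $(1-\epsilon)|\mathbf I|$ of the tiles admit*

1. *a subset $\mathcal P_k\subset\mathbf B_k$ of relative measure at least $1-\epsilon$, and*
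2. *a standard map $g_k\times f_k$ with $d(\phi(p),(g_k\times f_k)(p))\le\epsilon\operatorname{diam}\mathbf B_k$ for all $p\in\mathcal P_k$.*

*Moreover each $f_k$ is affine, with linear part in a finite set depending only on $G$ and $G'$.*

To recover [P1, Theorem 1.1], whose data are $\delta,\eta,\tilde\eta$, take $m=2$ and $\nu=\nu'=\hat\eta=\delta'=\epsilon=\delta/2$. All ranks and all Jordan blocks are allowed, and $\varrho$ depends on neither $\phi$ nor $\Omega$.

The closest earlier work in method is the preprint [O]. It proves the quasi-isometric rigidity of virtually polycyclic groups through a global height theorem for self quasi-isometries of unimodular real-triangulable groups. Three ideas used below appear in the proof described in [O, §1.4], and we claim no novelty for them:

- a function of the allowed set of heights gives the exponential rate of the volume that paths can reach;
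- comparing these rates for a map and its inverse confines slopes to a finite set;
- the same comparison prevents limits of rescaled height functions from folding.

Volume was already used to control orientation and height in [EFW1, EFW2], and a finite set of linear parts occurs in [P2].

Our contribution is a short and elementary route from these ideas to Theorem 1.1. In [O], slopes come from ergodic measures on a space of quasi-isometries, following Shalom [S], and from a vanishing theorem for reduced cohomology [CT]. They are inverted by a measured coupling. We obtain slopes from Rademacher's theorem and invert them by a count in one Følner set. We then read the standard maps off the height function. This avoids the later stages of [O], which compare different scales and construct boundary maps. Compared with [P1], we need no efficient or monotone scales, no approximation of quasi-geodesics, and no simplices or quadrilaterals. We do not reprove the global theorems of [P2] and [O], and we use no result from any of these papers.

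### 1.1 Proof outline

Let $u$ be the $\mathbf A'$ component of $\phi$. The box over a convex set $K\subset\mathbf A$ has volume roughly $e^{W(K)}$, where $W$ is a kind of width. Since $\phi$ cannot compress volume, $u$ does not decrease width on most flats. Applied to $\phi$ and to its inverse, this shows that if $u$ is close to a linear map $L$ on most of a box, then $L$ matches the root classes of the two groups. In particular $L$ is a Euclidean isometry. This is Section 3.

Two flats that differ in one root class are close over a half-space. So if $u$ is nearly affine on most flats of a tile, the affine maps nearly coincide, and a standard map can be written down (Section 4.1). By Rademacher's theorem this applies to most sufficiently small tiles. Hence on a typical flat of a large box, the rescaled limit of $u$ has isometric derivative almost everywhere. Since it does not decrease the width of any ball, it is affine (Section 4.2). Section 4.1 then applies to most tiles of the prescribed size.

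## 2 Preliminaries

Objects attached to $G'$ carry a prime. Constants in $O(\cdot)$ may depend on $G,G',\kappa,C$ and on fixed subsets of $\mathbf A$ or $\mathbf A'$. The symbol $o(\cdot)$ refers to a sequence of scales tending to infinity, *along which the quasi-isometry may vary*, with fixed constants. A statement holds for *most* points of a set if it holds uniformly outside a subset of relative measure $o(1)$. We write $N_1(S)$ for the $1$-neighborhood of $S$. Disjointness of tiles is understood up to null sets.

### 2.1 Geometry of the groups

A non-degenerate, unimodular, split abelian-by-abelian group is a product $G=\mathbf H\times\mathbf A$ of real vector spaces with multiplication
$$(x,t)(y,v)=(x+\varphi(t)y,\ t+v).$$
Here $\mathbf H=\bigoplus_\alpha V_\alpha$, and the *roots* $\alpha$ are non-zero linear forms spanning $\mathbf A^*$. On $V_\alpha$, the map $\varphi(t)$ is $e^{\alpha(t)}$ times a unipotent matrix with entries polynomial in $t$. Finally $\det\varphi(t)=1$, so the measure $\operatorname{vol}=dx\,dt$ is both left and right invariant.

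Fix a left invariant Riemannian metric, and bases of $\mathbf A$ and of each $V_\alpha$. Put $n=\dim\mathbf A$. The *height* of a point is $\pi(x,t)=t$, and the *flat* of $x\in\mathbf H$ is $\{x\}\times\mathbf A$. The homomorphism $\pi$ is Lipschitz, and $d((x,t),(x,v))=O(|t-v|)$.

**Root classes.** Two roots are in the same *class* if they are positively proportional. Number the classes $1,\dots,s$. Let $V_i$ be the sum of the $V_\alpha$ in class $i$, and write $x_i$ for the $V_i$ component of $x$. Put
$$\lambda_i=\sum_{\alpha\text{ in class }i}(\dim V_\alpha)\,\alpha .$$
The $\lambda_i$ are non-zero, they span $\mathbf A^*$, no two are positively proportional, and $\sum_i\lambda_i=0$. Give $\mathbf A$ the Euclidean norm $|t|^2=\sum_i\lambda_i(t)^2$, with closed balls $D(t,\rho)$, and give $\mathbf A^*$ the dual norm.

Let $\mathcal L$ be the set of linear isomorphisms $L:\mathbf A\to\mathbf A'$ such that
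$$\{\lambda'_1\circ L,\dots,\lambda'_{s'}\circ L\}=\{\lambda_1,\dots,\lambda_s\}.$$
Such a map is an isometry and is determined by the bijection it induces on classes. Thus $\mathcal L$ is finite.

**Standard maps.** As in [P1], a map $g\times f:(x,t)\mapsto(g(x),f(t))$, defined on $G$ or on a subset, is *standard* if $g$ carries the foliations by cosets of the $V_i$ to the corresponding foliations of $\mathbf H'$, and $f$ does the same for the foliations by cosets of root kernels. No regularity is required of $g$. Our standard maps have the form
$$g(x)=(g_1(x_1),\dots,g_s(x_s)),\qquad f(t)=Lt+b,\qquad L\in\mathcal L. \tag{1}$$
Here the classes of $G'$ are numbered so that $\lambda'_i\circ L=\lambda_i$, and $g_i$ takes values in $V'_i$. Composing with left translations of $G$ or $G'$ preserves this form.

**Distances.** For $\alpha$ in class $i$ write $\alpha=c_\alpha\lambda_i$. Using the sup norm on $V_\alpha$, put
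$$\ell_i(x)=\max_{\alpha\text{ in class }i}c_\alpha^{-1}\log|x_\alpha|\ \in[-\infty,\infty).$$
The numbers $c_\alpha\dim V_\alpha$ sum to $1$ over each class. Therefore
$$\{x:\ell_i(x)\le\tau_i\text{ for all }i\}\quad\text{has measure}\quad 2^{\dim\mathbf H}e^{\tau_1+\dots+\tau_s}. \tag{2}$$

**Lemma 2.1.1.** *Let $R\ge2$, and suppose that all points below have height $O(R)$.*

*(i) If $a\ge0$ and $\ell_i(x-y)\le\lambda_i(t)+a$ for all $i$, then $d((x,t),(y,t))=O(a+\log R)$.*

*(ii) Let $(x,t)$ and $(y,v)$ be the ends of a chain of $O(R)$ points with steps of length $O(1)$. If $\lambda_i\circ\pi\le\tau$ on the chain, then $\ell_i(x-y)\le\tau+O(\log R)$.*

*Proof.* For $|t|=O(R)$, the norm of $\varphi(t)$ on $V_\alpha$ is at most $e^{\alpha(t)}R^{O(1)}$.

(i) The distance equals that from the identity $e$ to $(z,0)$, where $z=\varphi(-t)(y-x)$. We have $|z_\alpha|\le e^{c_\alpha a}R^{O(1)}$. Fix $v$ with $\alpha(v)=1$. For some $T=O(a+\log R)$, the middle factor in
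$$(z_\alpha,0)=(0,Tv)\,(\varphi(-Tv)z_\alpha,0)\,(0,-Tv)$$
is bounded. So $(z_\alpha,0)$ is within $O(a+\log R)$ of $e$. Now sum over $\alpha$.

(ii) A step from a point of height $w$ changes the $\mathbf H$ coordinate by $\varphi(w)z$ with $z$ bounded. For $\alpha$ in class $i$, adding the steps gives $|x_\alpha-y_\alpha|\le e^{c_\alpha\tau}R^{O(1)}$. ∎

### 2.2 Boxes and tiles

For a non-empty compact set $K\subset\mathbf A$ define
$$W(K)=\sum_i\max_K\lambda_i,\qquad \Lambda(K)=\prod_\alpha\big[0,e^{\max_K\alpha}\big]^{\dim V_\alpha},\qquad \mathbf B(K)=\Lambda(K)\times K.$$
The set $\Lambda(K)$ has measure $e^{W(K)}$. The *width* $W$ is positively homogeneous and Lipschitz for the Hausdorff distance. It is translation invariant because $\sum\lambda_i=0$.

For fixed $K$, Lemma 2.1.1(i) shows that the *box* $\mathbf B(RK)$ lies within $O(R)$ of $e$. It also lets us *switch* flats: if $x,y\in\Lambda(RK)$ differ only in their $V_i$ components, then
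$$d((x,t),(y,t))=O(\log R)\quad\text{whenever }\lambda_i(t)\ge R\max_K\lambda_i\text{ and }|t|=O(R). \tag{3}$$

A *mixture* of $x,x^*\in\mathbf H$ is a point $y$ with $y_i\in\{x_i,x_i^*\}$ for every $i$. The next lemma supplies flats to switch to. It is the familiar box-norm inequality of combinatorics (see [G]), and is proved in the Appendix.

**Lemma 2.2.1.** *Let $E\subset\Lambda(K)$ be a Borel set of relative measure $\theta>0$. There is $x^*\in E$ such that*
$$E^*=\{x\in E:\text{ every mixture of }x\text{ and }x^*\text{ lies in }E\}$$
*has relative measure at least $\theta^{2^s}$ in $\Lambda(K)$.*

Let $Q=[-\frac12,\frac12]^n$ in the fixed basis of $\mathbf A$. Following [P1], the cube $\Omega$ is centered at $0$, so that $\Omega=RQ$. A *tile of size $r$ over $t$* is a left translate
$$(y,t)\,\mathbf B(rQ)=P\times(t+rQ),\qquad P=y+\varphi(t)\Lambda(rQ).$$
We call $P$ its *base*.

**Lemma 2.2.2.** *Fix $t$ and $\rho>0$ with $t+\rho Q\subset\operatorname{int}Q$. As $R\to\infty$, the set $\Lambda(RQ)$ contains disjoint bases of tiles of size $\rho R$ over $Rt$ which cover most of it.*

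*Proof.* Translates of the parallelepiped $\varphi(Rt)\Lambda(\rho RQ)$ tile $\mathbf H$. Its $V_\alpha$ factor has diameter at most $R^{O(1)}\exp(R\max_{t+\rho Q}\alpha)$. This is exponentially smaller than the corresponding side $\exp(R\max_Q\alpha)$ of $\Lambda(RQ)$. Keep the translates contained in $\Lambda(RQ)$. ∎

### 2.3 Conventions on quasi-isometries

In [P1] the density constant of a quasi-isometry is left unspecified. For these groups it is automatically bounded in terms of $\kappa$ and $C$, so our convention loses nothing. Indeed, $G$ and $G'$ are contractible homogeneous manifolds, so $\phi$ is within $O(1)$ of a continuous map. That map is a proper homotopy equivalence, so it has degree $\pm1$ and is onto.

Write $\phi=(X,u)$, with values in $\mathbf H'\times\mathbf A'$. Take a maximal $1$-separated net in $G$. The restriction of $u$ to the net is $O(1)$-Lipschitz. Replace $u$ by a Lipschitz extension of this restriction, made coordinate by coordinate. Replace $X(p)$ by its value at a nearest net point, chosen in a Borel way. These changes move $\phi$ by $O(1)$.

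We therefore assume from now on that *every quasi-isometry is Borel and has $O(1)$-Lipschitz height component*. Left translations of the source and target preserve this assumption.

**Lemma 2.3.1.** *For every bounded Borel set $S\subset G$, we have $\operatorname{vol}S=O(\operatorname{vol}N_1(\phi(S)))$.*

*Proof.* Let a maximal $1$-separated subset of $\phi(S)$ have $k$ points. Then $N_1(\phi(S))$ contains $k$ disjoint open balls of radius $\frac12$, and $S$ is covered by $k$ balls of radius $O(1)$. ∎

## 3 Slopes

Call a linear map $L:\mathbf A\to\mathbf A'$ a *slope from $G$ to $G'$* if, for some sequence of scales $r\to\infty$ and quasi-isometries with fixed constants,
$$u(p)=L\pi(p)+o(r)\qquad\text{for most }p\in\mathbf B(rQ). \tag{4}$$
This section is devoted to the following result.

**Theorem 3.1.** *Every slope from $G$ to $G'$ belongs to $\mathcal L$.*

### 3.1 A volume estimate

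**Proposition 3.1.1.** *Fix a non-empty compact convex set $K\subset Q$, and let $R\ge2$. For all $x\in\Lambda(RQ)$ outside a set of relative measure $O(1/R)$,*
$$W'\big(u(\{x\}\times RK)\big)\ge R\,W(K)-O(\log R).$$

*Proof.* No side of $\Lambda(RK)$ exceeds the corresponding side of $\Lambda(RQ)$. So $\Lambda(RQ)$ is covered by translates of $\Lambda(RK)$ whose total measure is at most $2^{\dim\mathbf H}$ times its own. Composing $\phi$ with left translations, it suffices to prove the statement with $\Lambda(RK)$ in place of $\Lambda(RQ)$, and with $\phi(e)=e$.

Color each $x\in\Lambda(RK)$ by the integers
$$\tau_j=\Big\lceil\max_{t\in RK}\lambda'_j(u(x,t))\Big\rceil,\qquad 1\le j\le s'.$$
There are $O(R^{s'})$ colors. Hence the color classes of relative measure less than $R^{-s'-1}$ have total relative measure $O(1/R)$. Let $E$ be any other color class, with color $(\tau_j)$. It suffices to show that $\sum\tau_j\ge RW(K)-O(\log R)$.

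Take $x^*$ and $E^*$ from Lemma 2.2.1, fix $t_0\in RK$, and put $S=E^*\times D(t_0,1)$. Then
$$\operatorname{vol}S\ge R^{-O(1)}e^{RW(K)}.$$

Join a point $(x,t)\in S$ to $(x^*,t_0)$ as follows. First move to $(x,t_0)$. For each $i$ in turn, move straight in the current flat to a point of $RK$ where $\lambda_i$ is largest, and there switch $x_i$ to $x_i^*$ by (3). Finally return to height $t_0$.

This path has length $O(R)$. It stays within $O(\log R)$ of $E\times RK$, because it uses only the flats of mixtures of $x$ and $x^*$. Thus $\lambda'_j\circ u\le\tau_j+O(\log R)$ along it. Apply Lemma 2.1.1(ii) to the images of points at unit spacing on the path, with one more step to reach a given point of $N_1(\phi(S))$. We find that every $(y,v)\in N_1(\phi(S))$ satisfies
$$|v|=O(R),\qquad \ell'_j\big(y-X(x^*,t_0)\big)\le\tau_j+O(\log R)\quad\text{for all }j.$$
By (2), $\operatorname{vol}N_1(\phi(S))\le R^{O(1)}e^{\sum\tau_j}$. Now apply Lemma 2.3.1 and take logarithms. ∎

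**Corollary 3.1.2.** *A slope $L$ satisfies $W'(LK)\ge W(K)$ for every non-empty compact convex $K\subset\mathbf A$. In particular $L$ is injective.*

*Proof.* By homogeneity we may assume $K\subset Q$. By Fubini's theorem, for most $x\in\Lambda(rQ)$ we have $u(x,t)=Lt+o(r)$ for most $t\in rQ$. These $t$ are $o(r)$-dense in $rQ$ and $u$ is Lipschitz, so the estimate holds for all $t\in rQ$. Choose such an $x$ which also satisfies Proposition 3.1.1, divide by $r$, and pass to the limit.

If $Lv=0$, the segment $K=[0,v]$ gives $\sum_i\max(0,\lambda_i(v))\le0$. As $\sum\lambda_i=0$, every $\lambda_i(v)$ vanishes, so $v=0$. ∎

### 3.2 Inverting a slope

**Lemma 3.2.1.** *A slope $L$ from $G$ to $G'$ is invertible, and $L^{-1}$ is a slope from $G'$ to $G$.*

*Proof.* We find a box in $G'$ on most of which a coarse inverse $\psi$ of $\phi$ satisfies the inverse of (4).

Write $\partial_aT$ for the set of points within distance $a$ of both $T$ and its complement. Put
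$$S=\Lambda(rQ)\times\tfrac r2Q,$$
which is a fixed proportion of $\mathbf B(rQ)$. Near $S$, a bounded move changes $t$ by $O(1)$ and changes $x_\alpha$ by at most $r^{O(1)}\exp(\frac r2\max_Q\alpha)$. The latter is an exponentially small part of the corresponding side of $\Lambda(rQ)$. So for each fixed $a$,
$$\operatorname{vol}\partial_aS=O(r^{-1}\operatorname{vol}S).$$

By (4) we can choose $\sigma\to0$, with $\sigma r\to\infty$, so that
$$Z=\{p\in S:|u(p)-L\pi(p)|>\sigma r\}$$
has volume $o(\operatorname{vol}S)$. Put
$$S'=\psi^{-1}(S),\qquad Z'=\{q\in S':|\pi'(q)-L\pi(\psi(q))|>2\sigma r\}.$$
Both $\psi\phi$ and $\phi\psi$ move points by $O(1)$. Hence for a suitable constant $a$ and all large $r$,
$$N_1(\phi(S\setminus\partial_aS))\subset S',\qquad N_1(\psi(\partial_1S'))\subset\partial_aS,\qquad N_1(\psi(Z'))\subset Z\cup\partial_aS.$$
Applying Lemma 2.3.1 to these three inclusions gives, in order,
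$$\operatorname{vol}S=O(\operatorname{vol}S'),\qquad \operatorname{vol}\partial_1S'=O(r^{-1}\operatorname{vol}S'),\qquad \operatorname{vol}Z'=o(\operatorname{vol}S').$$

Let $r'=\sqrt\sigma\,r$, and let $h$ lie in the box $\mathbf B'(r'Q')$ of $G'$. Choose a chain $e=h_0,\dots,h_k=h$ with steps at most $1$ and $k=O(r')$. If $q\in S'$ and $qh\notin S'$, then some $qh_l$ with $l\ge1$ lies in $\partial_1S'$. By right invariance of the volume,
$$\operatorname{vol}\{q\in S':qh\notin S'\setminus Z'\}\le k\operatorname{vol}\partial_1S'+\operatorname{vol}Z'=o(\operatorname{vol}S'),$$
uniformly in $h$. By Fubini's theorem there is a point $q$ such that $qh\in S'\setminus Z'$ for most $h\in\mathbf B'(r'Q')$. Since $\sigma r=o(r')$, these $h$ satisfy
$$L\pi(\psi(qh))=\pi'(q)+\pi'(h)+o(r'). \tag{5}$$

The height $\pi'(h)$ is uniformly distributed on $r'Q'$, so it cannot lie within $o(r')$ of one hyperplane for most $h$. Thus (5) shows that $L$ is onto. By Corollary 3.1.2 it is invertible. Applying $L^{-1}$ to (5), we see that the quasi-isometries
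$$h\mapsto(0,-L^{-1}\pi'(q))\,\psi(qh)$$
satisfy (4) for $L^{-1}$ at the scales $r'\to\infty$. ∎

### 3.3 Proof of Theorem 3.1

Let $L$ be a slope. Corollary 3.1.2 applies to both $L$ and $L^{-1}$, so $W'(LK)=W(K)$. That is,
$$\sum_j\max_K(\lambda'_j\circ L)=\sum_i\max_K\lambda_i\qquad\text{for all non-empty compact convex }K. \tag{6}$$

Let $v\in\mathbf A$ be a unit vector, and let $K_a$ be the convex hull of the unit ball and $(1+a)v$. For a non-zero linear form $\lambda$ and all small $a>0$,
$$\max_{K_a}\lambda-\max_{K_0}\lambda=\begin{cases}a|\lambda|&\text{if }\lambda=|\lambda|\langle v,\cdot\rangle,\\0&\text{otherwise.}\end{cases}$$
Each of the families $\{\lambda'_j\circ L\}$ and $\{\lambda_i\}$ has at most one member in the direction $v$. By (6), if one family has such a member, then so does the other, with the same norm. The families therefore coincide, and $L\in\mathcal L$. ∎

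## 4 Flats and tiles

We show that $\phi$ is nearly standard on a tile if $u$ is nearly affine on most of its flats. We then show that most tiles have this property.

### 4.1 Standard maps on affine tiles

For $i\ne j$ the forms $\lambda_i,\lambda_j$ are not positively proportional, so some vector makes $\lambda_j$ positive and $\lambda_i$ negative. A large multiple $t_{ij}$ of it satisfies
$$\lambda_j(t_{ij})\ge\max_Q\lambda_j,\qquad \lambda_i(t_{ij})\le\min_Q\lambda_i. \tag{7}$$
Fix $M\ge2$, depending only on $G$, such that $MQ$ contains all the $t_{ij}$.

**Definition 4.1.1.** A tile $P\times(t+rQ)$ is *$\theta$-affine* if, for all $x\in P$ outside a set of relative measure at most $\theta$, the map $u(x,\cdot)$ is within $\theta r$ of an affine map on $t+MrQ$. The affine map may depend on $x$.

**Proposition 4.1.2.** *For every $\epsilon>0$ there is $\theta=\theta(\epsilon,\kappa,C,G,G')>0$ with the following property. If $P\times(t+rQ)$ is a $\theta$-affine tile with $r\ge1/\theta$, then $\phi$ is within $\epsilon r$ of a map of the form (1) on $P^*\times(t+rQ)$, for some $P^*\subset P$ of relative measure at least $1-\epsilon$.*

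*Proof.* Suppose there is a sequence of counterexamples with $\theta\to0$, and hence $r\to\infty$. After left translations, the tile is $\mathbf B(rQ)$ and $\phi(e)=e$. Let $E$ be the set of $x\in\Lambda(rQ)$ for which $u(x,\cdot)$ is within $\theta r$ of an affine map $f_x$ on $MrQ$. Take $x^*$ and $E^*$ from Lemma 2.2.1, so that $E^*$ is most of $\Lambda(rQ)$. Along a subsequence, we construct a map of the form (1) within $o(r)$ of $\phi$ on $E^*\times rQ$. This is a contradiction.

**The map $f$.** Suppose $x,y\in E$ differ only in $V_j$. By (3), $f_x-f_y=o(r)$ on
$$r\cdot\{t\in MQ:\lambda_j(t)\ge\max_Q\lambda_j\}.$$
The set in braces is fixed and has non-empty interior. Since $f_x-f_y$ is affine, it is $o(r)$ on all of $MrQ$. Put $f=f_{x^*}$. Changing one component at a time, we obtain
$$u(y,t)=f(t)+o(r)\qquad(t\in MrQ) \tag{8}$$
for every mixture $y$ of $x^*$ and a point of $E^*$.

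The linear part of $f$ is bounded because $u$ is Lipschitz. Along a subsequence it converges to some $L$, and (8) remains true with $f(t)=Lt+f(0)$. Translating $\phi$ on the left by $(0,-f(0))$ shows that $L$ is a slope. By Theorem 3.1, $L\in\mathcal L$. Number the classes of $G'$ so that $\lambda'_i\circ L=\lambda_i$.

**The map $g$.** Let $t_i$ minimize $\lambda_i$ on $Q$. Let $x^{(i)}$ be $x^*$ with its $V_i$ component replaced by $x_i$. Define $g_i(x_i)$ to be the $V_i'$ component of $X(x^{(i)},rt_i)$, and put $g=(g_1,\dots,g_s)$.

Fix $i$ and $(x,t)\in E^*\times rQ$. Join $(x,t)$ to $(x^{(i)},rt_i)$ as follows. For each $j\ne i$ in turn, move straight in the current flat to height $rt_{ij}$, and there switch $x_j$ to $x_j^*$. Then move straight to height $rt_i$.

By (3) and the first inequality in (7), each switch has length $O(\log r)$, so the path has length $O(r)$. By the second inequality in (7), $\lambda_i\circ\pi\le\lambda_i(t)$ on the straight pieces. Hence (8) gives $\lambda'_i\circ u\le\lambda'_i(f(t))+o(r)$ on the whole path. Lemma 2.1.1(ii), applied to its image, yields
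$$\ell'_i\big(X(x,t)-g(x)\big)\le\lambda'_i(f(t))+o(r).$$
This holds for every $i$. By Lemma 2.1.1(i), the point $(g(x),f(t))$ is within $o(r)$ of $(X(x,t),f(t))$. By (8), the latter is within $o(r)$ of $\phi(x,t)$. ∎

**Remark 4.1.3.** Each $g_i$ is defined on a bounded subset of $V_i$ and takes finitely many values. An arbitrarily small perturbation makes it injective, and it then extends to a bijection $V_i\to V_i'$ by cardinality. So one may also require that $g$ be a bijection taking leaves onto leaves.

### 4.2 Most flats are affine

The following Euclidean lemma rules out folding. Its last step is the classical fact that a function which is both semiconvex and semiconcave is $C^1$.

**Lemma 4.2.1.** *Let $F:Q\to\mathbf A'$ be Lipschitz, with derivative $dF\in\mathcal L$ almost everywhere. If $W'(F(D))\ge W(D)$ for every ball $D\subset Q$, then $F$ is affine.*

*Proof.* Elements of $\mathcal L$ are isometries and $Q$ is convex, so $F$ is $1$-Lipschitz. Use one element of $\mathcal L$ to number the classes so that $|\lambda'_i|=|\lambda_i|$. The functions $F_i=\lambda'_i\circ F$ are $|\lambda_i|$-Lipschitz and sum to zero.

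For $D=D(t,\rho)\subset Q$ we have
$$\max_DF_i\le F_i(t)+\rho|\lambda_i|.$$
The sum of these inequalities is $W'(F(D))\le W(D)$. By hypothesis, each of them is therefore an equality.

Let $F_i$ attain its maximum on $D$ at $z$. For $|h|\le\rho$,
$$F_i(t\pm h)\ge F_i(t)+\rho|\lambda_i|-|\lambda_i|\,|z-t\mp h|.$$
By the parallelogram law,
$$|z-t-h|+|z-t+h|\le2\sqrt{\rho^2+|h|^2}\le2\rho+|h|^2/\rho.$$
Therefore
$$F_i(t+h)+F_i(t-h)-2F_i(t)\ge-|\lambda_i|\,|h|^2/\rho.$$

The left sides sum to zero over $i$, so each is $O(|h|^2/\rho)$ in absolute value. Thus the mollifications of $F$ have uniformly bounded second derivatives on each compact subset of $\operatorname{int}Q$, and $F$ is $C^1$ on $\operatorname{int}Q$. Its derivative is continuous and takes values in the finite set $\mathcal L$, so it is constant. ∎

We shall use two textbook facts. Rademacher's theorem says that a Lipschitz map on an open subset of Euclidean space, with values in a Euclidean space, is differentiable almost everywhere. Also, every sequence $\mu_R$ of Borel probability measures on a compact metric space has a weakly convergent subsequence. Along it, the limit $\mu$ satisfies $\mu(U)\le\liminf\mu_R(U)$ for open $U$ and $\mu(Y)\ge\limsup\mu_R(Y)$ for closed $Y$.

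**Proposition 4.2.2.** *For every $\beta>0$ there is $R_0=R_0(\beta,\kappa,C,G,G')$ such that the following holds for $R\ge R_0$. For all $x\in\Lambda(RQ)$ outside a set of relative measure at most $\beta$, the map $u(x,\cdot)$ is within $\beta R$ of an affine map on $RQ$.*

*Proof.* Suppose there is a sequence of counterexamples with $R\to\infty$. The maps
$$F_x(t)=R^{-1}\big(u(x,Rt)-u(x,0)\big),\qquad t\in Q,$$
vanish at $0$ and have a common Lipschitz bound. The space of all such maps is compact in the sup norm. Let $\mu_R$ be the distribution of $F_x$ when $x$ is uniform in $\Lambda(RQ)$, and pass to a weak limit $\mu$. The closed set of maps at distance at least $\beta$ from all affine maps has $\mu$-measure at least $\beta$. We reach a contradiction by checking that $\mu$-almost every $F$ satisfies the hypotheses of Lemma 4.2.1.

**Widths.** Let $D\subset Q$ be a ball and let $a>0$. By Proposition 3.1.1, the open set
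$$\{F:W'(F(D))<W(D)-a\}$$
has $\mu_R$-measure tending to zero, so it is $\mu$-null. Hence every $F$ in the support of $\mu$ satisfies $W'(F(D))\ge W(D)$ for all $D$.

**Derivatives.** By the theorems of Rademacher and Fubini, almost every $t\in\operatorname{int}Q$ is a point of differentiability of $\mu$-almost every $F$. Fix such a $t$. Let $0<\epsilon<\frac12$, and take $\theta$ from Proposition 4.1.2. For $\rho>0$ with $t+M\rho Q\subset\operatorname{int}Q$, define two sets of maps:

- $U_\rho$ is the open set of $F$ at distance less than $\theta\rho$, on $t+M\rho Q$, from some affine map;
- $Y_\rho$ is the closed set of $F$ at distance at most $\epsilon\rho$, on $t+\rho Q$, from some affine map with linear part in $\mathcal L$.

Differentiability at $t$ gives $\mu(U_\rho)>1-\epsilon\theta$ for all small $\rho$. Fix such a $\rho$. Then $\mu_R(U_\rho)>1-\epsilon\theta$ for large $R$.

By Lemma 2.2.2, cover most of $\Lambda(RQ)$ by disjoint bases of tiles of size $\rho R$ over $Rt$. If a tile is not $\theta$-affine, then $F_x\notin U_\rho$ on more than a proportion $\theta$ of its base. So the bases of these tiles have total relative measure at most $\epsilon$. Proposition 4.1.2 applies to the other tiles and gives $\mu_R(Y_\rho)\ge1-2\epsilon-o(1)$. Thus
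$$\mu(Y_\rho)\ge1-2\epsilon\qquad\text{for all small }\rho.$$

It follows that, with $\mu$-probability at least $1-2\epsilon$, the map $F$ is differentiable at $t$ and lies in $Y_{1/k}$ for infinitely many integers $k$. Since $\mathcal L$ is finite, for such an $F$ there is $L\in\mathcal L$ with
$$|dF(t)v-Lv|\le2\epsilon\qquad\text{for all }v\in Q.$$
Letting $\epsilon\to0$, we get $dF(t)\in\mathcal L$ for $\mu$-almost every $F$. By Fubini's theorem again, $\mu$-almost every $F$ has $dF\in\mathcal L$ almost everywhere. ∎

### 4.3 Proof of Theorem 1.1

Choose $\varrho$ to be the reciprocal of an integer, with $n(M+1)\varrho\le\epsilon/4$. Write $\Omega=RQ$ and $r=\varrho R$. Below, $R$ is taken large in terms of $\epsilon,\kappa,C,G,G'$ only, and this defines $L_0$.

**The tiling.** Divide $Q$ into cubes of side $\varrho$. Those meeting $\partial Q$ have total relative measure at most $2n\varrho\le\epsilon/4$. Apply Lemma 2.2.2 to each of the others. This tiles $\mathbf B(RQ)$ by left translates of $\mathbf B(rQ)$, with a remainder of relative measure at most $\epsilon/4+o(1)$. For large $R$ this is at most $\epsilon$.

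**The good tiles.** Now take any tiling as in the theorem. Since $\pi$ is Lipschitz, we can fix $0<\epsilon'\le\epsilon$, independent of $r$, with $2\epsilon'r\le\epsilon\operatorname{diam}\mathbf B(rQ)$. Let $\theta$ be given by Proposition 4.1.2 for $\epsilon'$.

Let $Z$ be the set of $x\in\Lambda(RQ)$ for which $u(x,\cdot)$ is not within $\theta r=\theta\varrho R$ of an affine map on $RQ$. By Proposition 4.2.2, $Z$ has relative measure at most $\epsilon\theta/4$ for large $R$. A tile $P\times(t+rQ)$ which is not $\theta$-affine is of one of two kinds.

1. The cube $t+MrQ$ is not contained in $RQ$. Then the tile lies over the complement of $(1-(M+1)\varrho)RQ$. Such tiles occupy a proportion at most $n(M+1)\varrho\le\epsilon/4$ of the box.
2. More than a proportion $\theta$ of the tile lies in $Z\times RQ$. Since the tiles are disjoint, such tiles also occupy a proportion at most $\epsilon/4$ of the box.

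All tiles have the same volume, and together they fill at least half of the box. Hence at least $(1-\epsilon)|\mathbf I|$ of them are $\theta$-affine.

On each of these, Proposition 4.1.2 gives a map of the form (1) which is within $\epsilon'r$ of $\phi$ on a subset of relative measure at least $1-\epsilon$. Undoing the modification of Section 2.3 adds $O(1)$ to the error. For large $R$ the total error is at most $2\epsilon'r\le\epsilon\operatorname{diam}\mathbf B(rQ)$, as required. ∎

## Appendix

*Proof of Lemma 2.2.1.* Choose $x,x^*$ independently and uniformly in $\Lambda(K)$. Their $2s$ components are independent. For $J\subset\{1,\dots,s\}$, let $x^J$ be the mixture which uses $x_i$ for $i\in J$ and $x_i^*$ otherwise. Let $p_k$ be the probability that $x^J\in E$ for all $J\subset\{1,\dots,k\}$. Then $p_0=\theta$.

For $k\ge1$, condition on all components except $x_k$ and $x_k^*$. The event defining $p_k$ is the intersection of two events, one for the sets $J$ that contain $k$ and one for those that do not. The first depends only on $x_k$, and the second depends in the same way on $x_k^*$. So they are conditionally independent and have the same conditional probability $\xi$, whose mean is $p_{k-1}$. By the Cauchy–Schwarz inequality,
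$$p_k=\mathbb E\,\xi^2\ge p_{k-1}^2.$$
Thus $p_s\ge\theta^{2^s}$. For some value of $x^*$, the conditional probability that all mixtures lie in $E$ is at least $p_s$. This $x^*$ lies in $E$, because it is itself a mixture. ∎

## References

[CT] Y. Cornulier and R. Tessera, *On the vanishing of reduced 1-cohomology for Banach representations*, Ann. Inst. Fourier 70 (2020).

[EFW1] A. Eskin, D. Fisher and K. Whyte, *Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs*, Ann. of Math. 176 (2012), 221–260.

[EFW2] A. Eskin, D. Fisher and K. Whyte, *Coarse differentiation of quasi-isometries II: Rigidity for Sol and lamplighter groups*, Ann. of Math. 177 (2013), 869–910.

[F] T. Ferragut, *Geometric rigidity of quasi-isometries in horospherical products*, Algebr. Geom. Topol. 26 (2026), 863–954.

[G] W. T. Gowers, *Hypergraph regularity and the multidimensional Szemerédi theorem*, Ann. of Math. 166 (2007), 897–946.

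[O] OpenAI, *Quasi-isometric recognition of virtually polycyclic groups*, preprint, 24 September 2026, github.com/openai/math.

[P1] I. Peng, *Coarse differentiation and quasi-isometries of a class of solvable Lie groups I*, Geom. Topol. 15 (2011), 1883–1925. Numbering follows arXiv:0802.2596.

[P2] I. Peng, *Coarse differentiation and quasi-isometries of a class of solvable Lie groups II*, Geom. Topol. 15 (2011), 1927–1981.

[S] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004), 119–185.
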